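\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3truecm]{geometry}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\tr}{tr}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\E{\mathcal{E}}
\def\PP{\mathcal{P}}
\def\Sc{\mathcal{S}}
\def\bxi{\boldsymbol{\xi}}
\def\vr{\varrho}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\weak}{\stackrel{*}{\rightharpoonup}}
\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\bf Remark}

\title[Expansion and additivity of the dissociation energy]{First order $\Gamma$-expansion and additivity of the dissociation energy for strictly correlated electrons}
\author{Claude}
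\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study bond dissociation for the density functional built on the von Weizs\"acker energy and the Coulomb optimal transport cost, with any number $N$ of electrons and $M$ of nuclei. We compute the $\Gamma$-expansion of the energy to first order, without assumptions on the charges. We then show that the additive formula conjectured by Bouchitt\'e, Buttazzo, Champion and De Pascale for the leading term is exact outside a layer of width $O(M\log N/N)$ in the simplex of masses, and that it holds everywhere up to the energy of $O(\log N)$ electron pairs per nucleus. This rests on a logarithmic bound for the fluctuations of the number of electrons of an atom. For hydrogen clusters the expansion is carried to third order, where a dipolar attraction appears.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
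\section{Introduction}

A basic test for a model of Density Functional Theory is the way it describes a molecule whose nuclei are pulled apart. In the model of strictly correlated electrons the repulsion is an optimal transport cost \cite{bdg,cfk}. For $N\ge2$ electrons and $M\ge1$ nuclei, with distinct positions $X_i\in\R^3$ and charges $Z_i>0$, one is led in this way to the functionals
\be\label{Geps}
G_\eps(\rho)=\eps^2T(\rho)+\eps bC(\rho)-\eps U(\rho).
\ee
Here $b>0$, $\rho$ belongs to the set $\PP$ of probabilities on $\R^3$, and
\begin{itemize}
\item $T(\rho)=\int|\nabla\sqrt\rho|^2\,dx$ if $\sqrt\rho\in H^1(\R^3)$, and $T(\rho)=+\infty$ otherwise;
\item $C(\rho)$ is the minimum of $\int\sum_{k<l}|x_k-x_l|^{-1}\,dP$ among the probabilities $P$ on $(\R^3)^N$ whose $N$ marginals equal $\rho$;
\item $U(\rho)=\sum_iZ_i\int|x-X_i|^{-1}\,d\rho$.
\end{itemize}
After a dilation, $G_\eps$ is the energy per electron of a molecule with nuclei at $X_i/\eps$. We regard it as a functional on the weakly* compact set $\PP^-$ of subprobabilities, equal to $+\infty$ unless $\rho\in\PP$ and $T(\rho)<\infty$. Every $\rho\in\PP^-$ will be written as
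\[
\rho=\sum_{i=1}^M\alpha_i\delta_{X_i}+\rho^\perp,\qquad\alpha_i=\rho(\{X_i\}).
\]

The limit of the minimal energy of the molecule $H_2$ was found in \cite{cfm}. Bouchitt\'e, Buttazzo, Champion and De Pascale \cite{bbcd1} proved that, for $N=2$, the family $G_\eps$ $\Gamma$-converges as $\eps\to0$ to
\be\label{additive}
G(\rho)=\sum_{i=1}^Mg_b(Z_i,\alpha_i),
\ee
where $g_b$ is the energy of a single atom. They conjectured \eqref{additive} for every $N$, and obtained partial results when $M=1$ or all $\alpha_i\le1/N$. They computed the relaxation of $C$ in \cite{bbcd2}. In \cite{bbcd3} they proved \eqref{additive} for other interactions which satisfy a subadditivity property, among them the grand-canonical transport cost; for $C$ with $N\ge3$ that property is left open. All these results concern the leading order in $\eps$.

Our starting point is a description of the $\Gamma$-limit $G$ in which the $i$-th nucleus carries a random number $n_i$ of electrons, with $\sum_in_i\le N$ (Theorem \ref{zero}). This is a rather soft fact, and it leaves two questions: what the next term in $\eps$ is, and whether the constraint on $\sum_in_i$ destroys \eqref{additive}.

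The first question is answered in full by Theorem \ref{first}, which gives the $\Gamma$-limit of $(G_\eps-\min G)/\eps$ for all $N,M,b,Z_i$. The limit is the expected Coulomb energy of point ions with random, correlated charges, and of the electrons that they cannot bind. Unlike $G$, it depends on the positions $X_i$ and on $\rho^\perp$.

On the second question, Theorem \ref{add} provides a universal constant $K$ such that \eqref{additive} holds exactly whenever
\[
\sum_{i=1}^M\alpha_i\le1-KM\,\frac{\log(2+N)}N\,,
\]
and such that for every $\rho\in\PP^-$
\[
0\le G(\rho)-\sum_{i=1}^Mg_b(Z_i,\alpha_i)\le Kb\,\log(2+N)\sum_{i=1}^MZ_i\,.
\]
In the present normalization a molecule is neutral when $b=N^{-2}\sum_iZ_i$. For fixed $Z_i$ the error is then $O(N^{-2}\log N)$, whereas a single electron weighs $1/N$. The key is Theorem \ref{fluct}: in an atomic ground state with $m$ electrons on average, the number of electrons stays within $K\log(2+m)$ of $m$. For arbitrary densities Di Marino, Lewin and Nenna \cite{dln} proved a bound of order $\sqrt m$, and gave examples where the fluctuations grow like a power of $m$. We do not decide whether \eqref{additive} is exact in the remaining layer.

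Finally, for $N=M$ and equal charges, Theorem \ref{third} expands $\inf G_\eps$ up to $O(\eps^4)$. The term of order $\eps^3$ is negative, so in this model two hydrogen atoms at distance $r$ attract with an energy of order $r^{-3}$ instead of London's $r^{-6}$. Interatomic correlations at fixed density were used in \cite{kg}, and a dipolar term of this order was derived in \cite{gpv} for frozen densities and prescribed numbers of electrons on the fragments. Neither restriction is made here.

Section \ref{sprel} introduces random configurations and their localization, and Section \ref{szero} identifies $G$. Section \ref{sfirst} contains the first order $\Gamma$-limit and Section \ref{sadd} the results on \eqref{additive}. Section \ref{shydro} treats hydrogen clusters, and the last section lists what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introductory results on random configurations}\label{sprel}

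We set $\lambda=Nb$, $B_r=B(0,r)$, $\|\vr\|=\int d\vr$ and $U_0(\vr)=\int|x|^{-1}d\vr$. The following facts are standard (see \cite{ll}). On finite nonnegative measures $T$ is convex, $1$-homogeneous, hence subadditive, and weakly* lower semicontinuous. Moreover
\be\label{hardy}
U_0(\vr)^2\le\|\vr\|\,T(\vr),\qquad\int|x|^{-2}\,d\vr\le4T(\vr).
\ee
The lowest eigenvalue of $-\Delta-Z/|x|$ is $-Z^2/4$. It is simple and isolated, with ground state density $\vr_Z=Z^3e^{-Z|x|}/(8\pi)$. By Newton's theorem the mean of $|x-y|^{-1}$ over $|x|=r$ is $1/\max(r,|y|)$, so the Coulomb potential of a radial measure $\sigma$ is at most $U_0(\sigma)$ everywhere. The \emph{profile} of a radial $\vr$ with $T(\vr)<\infty$ is $w(r)=r\sqrt{4\pi\vr(r)}\in H^1_0(0,\infty)$; it satisfies $\|\vr\|=\int w^2$ and $T(\vr)=\int w'^2$.

A \emph{configuration} $\xi$ is a finite unordered family of $\#\xi$ points of $\R^3$, identified with the sum of the corresponding Dirac masses. We write $c(\xi)$ for the sum of $|y-y'|^{-1}$ over its unordered pairs, and $\Phi_\xi(x)=\sum_{y\in\xi}|x-y|^{-1}$. A \emph{state} is a random configuration with $\#\xi$ bounded, and its density is $\vr_\xi=\EE\sum_{y\in\xi}\delta_y$. Probability spaces are enlarged whenever new independent variables are needed. For $\rho\in\PP$ with $T(\rho)<\infty$,
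\be\label{Gstate}
NG_\eps(\rho)=\min\big\{\eps^2T(\vr_\xi)+\eps\lambda\,\EE c(\xi)-\eps U(\vr_\xi)\ :\ \#\xi=N,\ \vr_\xi=N\rho\big\}.
\ee
The \emph{atomic energy} of a state is
\[
\E_Z(\xi)=T(\vr_\xi)+\lambda\,\EE c(\xi)-ZU_0(\vr_\xi),
\]
with the value $+\infty$ if $T(\vr_\xi)=\infty$. By convexity of $T$, applying an independent uniform rotation to $\xi$ does not increase $\E_Z$.

A \emph{dissociated state} is a family $\bxi=(\xi_1,\dots,\xi_M)$ of states, on a common probability space, such that the numbers $n_i=\#\xi_i$ satisfy $\sum_in_i\le N$ almost surely. We set
\[
\E(\bxi)=\sum_{i=1}^M\E_{Z_i}(\xi_i),\qquad E_0=\inf\E,
\]
and call $\bxi$ a \emph{ground state} if $\E(\bxi)=E_0$.

\begin{lemm}\label{lsc}
If $\#\xi^h\le J$ and $\xi^h\weak\xi$ almost surely, then $\E_Z(\xi)\le\liminf_h\E_Z(\xi^h)$.
\end{lemm}

\begin{proof}
The densities converge weakly*. We may assume that the energies are bounded above, and then $T(\vr_{\xi^h})$ is bounded by the first inequality in \eqref{hardy}. The second one gives $U_0(\vr_{\xi^h})\to U_0(\vr_\xi)$. We conclude by Fatou's lemma and the lower semicontinuity of $T$ and $c$.
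\end{proof}

The configurations with at most $J$ points form a weakly* compact metrizable space, on which $\#$ is lower semicontinuous. By Lemma \ref{lsc} and the theorems of Prokhorov and Skorokhod, ground states exist, and the minima in \eqref{Gzero} and \eqref{eJ} below are attained.

To \emph{thin} a state by a function $\theta:\R^3\to[0,1]$ is to keep each point $y$ independently with probability $\theta(y)^2$. The new density is $\theta^2\vr_\xi$. This is the classical form of the localization of many-body states, see \cite{lew,dln}. Let $\chi_s(x)$ be equal to $1$ for $|x|\le s$, to $\cos\big(\frac\pi2(|x|/s-1)\big)$ for $s\le|x|\le2s$, and to $0$ elsewhere. If the balls $B(a_i,2s)$ are disjoint, $\theta_i=\chi_s(\cdot-a_i)$ and $\theta_0=(1-\sum_{i\ge1}\theta_i^2)^{1/2}$, the IMS formula gives
\be\label{ims}
\sum_{i\ge0}T(\theta_i^2\vr)\le T(\vr)+\frac3{s^2}\sum_{i\ge1}\vr\big(\{s<|x-a_i|<2s\}\big).
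\ee

\begin{lemm}\label{cut}
Let $\#\xi\le N$, $\E_Z(\xi)<\infty$, and let $\xi^{[s]}$ be the thinning of $\xi$ by $\chi_s$. For $0<L\le s$,
\[
\E_Z(\xi)-\E_Z(\xi^{[s]})\ge-\frac{3N}{s^2}+\EE\sum_{y\in\xi}\big(1-\chi_s(y)^2\big)\Big[\frac{\lambda\,\#(\xi\cap B_L)}{|y|+L}-\frac Z{|y|}\Big].
\]
\end{lemm}

\begin{proof}
For the kinetic term use \eqref{ims}. The points of $B_L$ are all kept, and each of them is within distance $|y|+L$ of a deleted point $y$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The limit functional}\label{szero}

We prove the bounds of this section with enough precision to use them again at order $\eps$. Fix $d>0$ with $|X_i-X_j|\ge d$ for $i\ne j$, and let $\Omega=\R^3\setminus\{X_1,\dots,X_M\}$. For $n=(n_1,\dots,n_M)$ and a configuration $\zeta$ in $\Omega$ we set
\be\label{W}
W(n,\zeta)=\sum_{i<j}\frac{\lambda n_in_j-Z_in_j-Z_jn_i}{|X_i-X_j|}+\sum_{x\in\zeta}\sum_{i=1}^M\frac{\lambda n_i-Z_i}{|x-X_i|}+\lambda c(\zeta).
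\ee

\begin{lemm}\label{recov}
Let $\bxi$ be a dissociated state of finite energy, and $\zeta$ a state with $\sum_in_i+\#\zeta\le N$. Assume that $\vr_\zeta$ has compact support in $\Omega$ and that $T(\vr_\zeta)+\EE c(\zeta)<\infty$. Then there are $\rho_\eps\in\PP$ such that
\[
N\rho_\eps\weak\sum_i(\EE n_i)\delta_{X_i}+\vr_\zeta,\qquad NG_\eps(\rho_\eps)\le\E(\bxi)+\eps\,\EE W(n,\zeta)+o(\eps).
\]
\end{lemm}

\begin{proof}
Take $\delta<d/8$ such that the balls $B(X_i,4\delta)$ do not meet the support of $\vr_\zeta$. By Lemma \ref{cut},
\[
\E_{Z_i}(\xi_i^{[\delta/\eps]})-\E_{Z_i}(\xi_i)\le\frac{3N\eps^2}{\delta^2}+\frac{Z_i\eps}\delta\,\vr_{\xi_i}\big(\{|y|>\delta/\eps\}\big)=o(\eps).
\]
Form the union of $\zeta$ and of the configurations $X_i+\eps\xi_i^{[\delta/\eps]}$. Complete it to $N$ points with independent points of density $\eps^3\vr_1(\eps x)$, and call $N\rho_\eps$ the resulting density. It has the stated limit. In \eqref{Gstate}, the added points and the kinetic energy of $\zeta$ cost $O(\eps^2)$, by subadditivity of $T$ and Newton's theorem. The terms internal to the $i$-th atom give $\E_{Z_i}(\xi_i^{[\delta/\eps]})$. The remaining Coulomb terms, apart from $\lambda c(\zeta)$, are uniformly bounded, and their sum converges almost surely to $W(n,\zeta)-\lambda c(\zeta)$.
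\end{proof}

\begin{theo}\label{zero}
The family $G_\eps$ $\Gamma$-converges on $\PP^-$ to
\be\label{Gzero}
G(\rho)=\frac1N\min\big\{\E(\bxi)\ :\ \bxi\text{ dissociated state},\ \EE n_i\le N\alpha_i\text{ for all }i\big\}.
\ee
In particular $N\min G=E_0$.
\end{theo}

\begin{proof}
Let $\bxi$ be optimal in \eqref{Gzero}. The measure $\nu=N\rho-\sum_i(\EE n_i)\delta_{X_i}$ is nonnegative, of mass $p\,\EE(N-\sum_in_i)$ for some $p\in[0,1]$. Let $\sigma\in\PP$ with $\sqrt\sigma\in C_c^\infty(\Omega)$. Draw $N-\sum_in_i$ independent points of law $\sigma$ and keep each with probability $p$. This gives a state $\zeta$ of density $\|\nu\|\sigma$ to which Lemma \ref{recov} applies. Such densities approximate $\nu$ weakly*, and the $\Gamma$-limsup is lower semicontinuous. This proves the upper bound.

For the lower bound we add a point at infinity as in \cite{bbcd2}, but at two scales. Let $\rho_\eps\weak\rho$ along a sequence with $G_\eps(\rho_\eps)<\infty$, and let $(x_1^\eps,\dots,x_N^\eps)$ be distributed as an optimal plan for $C(\rho_\eps)$. Up to a subsequence and a change of probability space, almost surely
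\[
x_k^\eps\to x_k,\qquad(x_k^\eps-X_i)/\eps\to y_{k,i}\qquad\text{in }\R^3\cup\{\infty\}.
\]
Let $\xi_i$ be formed by the finite points $y_{k,i}$, let $\bar n_i=\#\{k:x_k=X_i\}$, and let $\zeta$ be formed by the points $x_k\in\Omega$. Then
\be\label{limits}
n_i\le\bar n_i,\qquad\sum_i\bar n_i+\#\zeta\le N,\qquad\EE\bar n_i=N\alpha_i,\qquad\vr_\zeta=N\rho^\perp.
\ee
Fix $0<\delta<d/8$ and independent variables $u_k$, uniform in $(0,1)$. Say that the $k$-th electron is \emph{attached} to $X_i$ if $u_k<\chi_\delta(x_k^\eps-X_i)^2$. Let $\xi_i^\eps$ consist of the points $(x_k^\eps-X_i)/\eps$ for these electrons. Then $\bxi^\eps$ is a dissociated state and $\xi_i^\eps\weak\xi_i$ almost surely. By \eqref{ims},
\be\label{lower}
NG_\eps(\rho_\eps)\ge\E(\bxi^\eps)+\eps\,\EE I_\eps-3N\eps^2/\delta^2.
\ee
Here $I_\eps$ is the sum of $\lambda/|x_k^\eps-x_l^\eps|$ over the pairs not attached to a common nucleus, and of $-Z_i/|x_k^\eps-X_i|$ over the $(k,i)$ with $k$ not attached to $X_i$. Since $I_\eps\ge-N\sum_iZ_i/\delta$, Lemma \ref{lsc} and \eqref{limits} give $\liminf NG_\eps(\rho_\eps)\ge\E(\bxi)\ge NG(\rho)$.
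\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The first order term}\label{sfirst}

An electron at distance $r$ from a nucleus, with $\eps\ll r\ll1$, is invisible in the limit at both scales, but its energy is much larger than $\eps$. To exclude such electrons we use the following lemma. Its proof adapts an argument from Thomas--Fermi--von Weizs\"acker theory \cite{bbl}.

\begin{lemm}\label{ions}
In a ground state, almost surely on the event $\{\sum_jn_j<N\}$, one has $\lambda n_i>Z_i$ for every $i$.
\end{lemm}

\begin{proof}
Suppose that $A=\{\sum_jn_j<N,\ \lambda n_i\le Z_i\}$ has positive probability. After a random rotation of $\xi_i$ we may assume that $\vr=\vr_{\xi_i}$ is radial, with profile $w$. Let $\sigma$ be a radial density with $0<\|\sigma\|\le\Prob(A)$. On $A$, with conditional probability $\|\sigma\|/\Prob(A)$, add to $\xi_i$ an independent point of law $\sigma/\|\sigma\|$. By Newton's theorem the repulsion grows by at most $Z_iU_0(\sigma)$, so minimality gives $T(\vr+\sigma)\ge T(\vr)$.

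Choose $\sigma$ so that $\vr+\sigma$ has profile $w+t\varphi$, with $0\le\varphi\in C_c^\infty(0,\infty)$, and let $t\downarrow0$. We get $\int w'\varphi'\ge0$, that is, $w$ is concave. A nonnegative concave function in $L^2(0,\infty)$ vanishes, so $n_i=0$. But then the choice $\sigma=\Prob(A)\vr_{Z_i}$ lowers the energy, a contradiction.
\end{proof}

\begin{theo}\label{first}
For all $N,M,b,Z_i$, the functionals $(G_\eps-\min G)/\eps$ $\Gamma$-converge on $\PP^-$ to
\[
G^{(1)}(\rho)=\frac1N\min\EE W(n,\zeta).
\]
The minimum is over the ground states $\bxi$ and the states $\zeta$ such that
\be\label{adm}
\sum_in_i+\#\zeta\le N,\qquad\EE n_i=N\alpha_i\ \text{ for all }i,\qquad\vr_\zeta=N\rho^\perp,
\ee
and it is $+\infty$ if there is no such pair. Moreover
\be\label{twoterm}
\inf G_\eps=\min G+\frac\eps N\min\big\{\EE W(n,\emptyset)\ :\ \bxi\text{ ground state}\big\}+o(\eps).
\ee
\end{theo}

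\begin{proof}
For a pair as in \eqref{adm}, Lemma \ref{ions} shows that all the terms of \eqref{W} involving $\zeta$ are positive.

\emph{Step 1: upper bound.} Take such a pair with $\EE W<\infty$. Deleting the points of $\zeta$ outside a compact subset of $\Omega$ does not increase $W$. Next translate all the remaining points by the same small independent random vector, whose density has a square root in $C^\infty_c$. This leaves $c(\zeta)$ unchanged, changes $\EE W$ as little as we wish, and makes $T(\vr_\zeta)$ finite by convexity. The densities so obtained approximate $N\rho^\perp$. We conclude by Lemma \ref{recov} and the lower semicontinuity of the $\Gamma$-limsup.

\emph{Step 2: no electron stays at an intermediate scale.} Let $\rho_\eps\weak\rho$ with $NG_\eps(\rho_\eps)\le E_0+K\eps$, and keep the notation of the proof of Theorem \ref{zero}. By \eqref{lower}, $\E(\bxi^\eps)\le E_0+K_\delta\eps$, so $\bxi$ is a ground state. We claim that $\bar n_i=n_i$ almost surely.

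Thinning $\xi_i^\eps$ by $\chi_s$ gives a dissociated state, whose energy is at least $E_0$. For $\xi^\eps_i$, the left-hand side in Lemma \ref{cut} is therefore at most $K_\delta\eps$. In the spirit of \cite{fnv}, we integrate this inequality over $s\in(L,\tau/\eps)$, where $L,\tau>0$ are fixed:
\be\label{meso}
K_\delta\tau+\frac{3N}L\ge\EE\sum_{y\in\xi_i^\eps}\omega_\eps(y)\Big[\lambda\,\#(\xi_i^\eps\cap B_L)\frac{|y|}{|y|+L}-Z_i\Big].
\ee
The weight $\omega_\eps(y)=|y|^{-1}\int_L^{\tau/\eps}(1-\chi_s(y)^2)\,ds$ lies in $[0,1]$. It vanishes on $B_L$, and it is at least $1/4$ when $4L\le|y|\le\tau/\eps$. In particular the sum in \eqref{meso} is at least $-NZ_i$.

Consider the event $A_L=\{\xi_i\subset B_L\}$. On it, $\#(\xi_i^\eps\cap B_L)=n_i$ for small $\eps$, and the other points of $\xi_i^\eps$ tend to infinity. If there are such points for arbitrarily small $\eps$, then $\sum_jn_j<N$. By Lemma \ref{ions} their brackets in \eqref{meso} then tend to
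\[
\lambda n_i-Z_i\ge\gamma:=\lambda\big(\lfloor Z_i/\lambda\rfloor+1\big)-Z_i>0.
\]
At least $\bar n_i-n_i$ of them eventually satisfy $4L\le|y|\le\tau/\eps$. Fatou's lemma yields
\[
\frac\gamma4\,\EE\big[(\bar n_i-n_i)1_{A_L}\big]\le K_\delta\tau+\frac{3N}L+NZ_i\,\Prob(A_L^c).
\]
Letting $\tau\to0$ and $L\to\infty$ proves the claim. By \eqref{limits}, the pair $(\bxi,\zeta)$ satisfies \eqref{adm}.

\emph{Step 3: lower bound.} Since $\E(\bxi^\eps)\ge E_0$, \eqref{lower} and Fatou's lemma give
\[
\liminf_{\eps\to0}\frac{NG_\eps(\rho_\eps)-E_0}\eps\ge\EE\liminf_{\eps\to0}I_\eps.
\]
Let $\zeta^\delta$ consist of the points of $\zeta$ at distance greater than $2\delta$ from all nuclei. The terms of $I_\eps$ which involve only electrons converging to a nucleus or to a point of $\zeta^\delta$ tend to $W(n,\zeta^\delta)$. The attraction of the electrons going to infinity tends to $0$.

Consider now an electron converging to $x\in\zeta$ with $|x-X_i|\le2\delta$. Its interaction with $X_i$ and with the $n_i$ electrons converging to $X_i$ is either absent from $I_\eps$, if it is attached, or close to $(\lambda n_i-Z_i)/|x-X_i|>0$. Its attraction by the other nuclei is at least $-2\sum_jZ_j/d$. All the remaining terms are positive. Hence
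\[
\liminf_{\eps\to0}I_\eps\ge W(n,\zeta^\delta)-\frac2d\,\#(\zeta\setminus\zeta^\delta)\sum_jZ_j .
\]
The pair $(\bxi,\zeta)$ does not depend on $\delta$. As $\delta\to0$, the expectation of the right-hand side tends to $\EE W(n,\zeta)$ by monotone convergence. This proves the lower bound.

Applied to a recovery sequence, Steps 2 and 3 show that the minimum defining $G^{(1)}$ is attained. Finally $\PP^-$ is compact, so the infima converge to $\min G^{(1)}$. As removing $\zeta$ does not increase $W$, this is \eqref{twoterm}.
\end{proof}

\begin{rema}
If $N\le\sum_i(\lfloor Z_i/\lambda\rfloor+1)$, Lemma \ref{ions} forces $\sum_in_i=N$ in every ground state. The minimizers of $G$ are then probabilities carried by the nuclei, as was shown in \cite{bbcd1} for $N=2\le M$. This covers all neutral molecules, that is $\lambda N=\sum_iZ_i$.

For a neutral diatomic molecule, put $r=|X_1-X_2|/\eps$ and add the nuclear repulsion, which in these units is $Z_1Z_2/(\lambda r)$. Then \eqref{twoterm} reads
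\[
N\inf G_\eps+\frac{Z_1Z_2}{\lambda r}=E_0-\frac1{\lambda r}\max_{\text{ground states}}\EE\big[(\lambda n_1-Z_1)^2\big]+o(1/r).
\]
Thus the two atoms attract like ions unless they are almost surely neutral in every ground state.
\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The additive formula}\label{sadd}

For an integer $J\ge1$ and $\bar m\ge0$ we define
\be\label{eJ}
e_J(Z,\bar m)=\min\big\{\E_Z(\xi):\#\xi\le J,\ \EE\#\xi\le\bar m\big\},\qquad g_b(Z,\alpha)=\frac{e_N(Z,N\alpha)}N .
\ee
By Theorem \ref{zero}, $g_b(Z,\alpha)$ is the $\Gamma$-limit at $\alpha\delta_0$ for one nucleus at the origin, so it is the function $g_b$ of \cite{bbcd1}. In this section $K$ and $\kappa$ denote a large and a small positive \emph{universal} constant. They may change from line to line unless they carry an index.

\begin{theo}\label{add}
There is a universal $K$ such that, for all $N,M,b,Z_i$ and $\rho\in\PP^-$,
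\[
0\le G(\rho)-\sum_{i=1}^Mg_b(Z_i,\alpha_i)\le Kb\sum_{i=1}^MZ_i\log(2+N\alpha_i).
\]
The difference vanishes if
\be\label{bulk}
\sum_{i=1}^M\Big(\alpha_i+K\,\frac{\log(2+N\alpha_i)}N\Big)\le1 .
\ee
It also vanishes if $\alpha_i\le2/N$ for all $i$, or if $N\le3$.
\end{theo}

We deduce it from a result on a single atom.

\begin{theo}\label{fluct}
Let $J>2\bar m+1$, let $\xi$ be a minimizer for $e_J(Z,\bar m)$, and let $m=\EE\#\xi$. Then
\[
|\#\xi-m|\le K\log(2+m)\qquad\text{almost surely}.
\]
Moreover there is a state $\xi'$ with $\EE\#\xi'=m$, $\#\xi'\in\{\lfloor m\rfloor,\lceil m\rceil\}$ and
\[
\E_Z(\xi')\le\E_Z(\xi)+K\lambda Z\log(2+m).
\]
\end{theo}

A dilation replaces $(Z,\lambda)$ by $(1,\lambda/Z)$ and divides the energy by $Z^2$. We therefore assume that $Z=1$, and also that the law of $\xi$ is invariant under rotations. We write $\vr=\vr_\xi$. Since $\E_1(\xi)\le0$, \eqref{hardy} gives
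\be\label{TU}
T(\vr)\le U_0(\vr)\le m.
\ee

\subsection{The potential of an optimal configuration}

Let $\Sc$ be the set of configurations of distinct nonzero points which lie in the support of the law of $\xi$, taken in the disjoint union of the spaces of $n$-point configurations. This set is invariant under rotations and $\xi\in\Sc$ almost surely. Let $n_-=\min_{\eta\in\Sc}\#\eta\le m$, and for $r>0$ let
\[
f(r)=\inf\big\{r\,\Phi_\eta(x)\ :\ |x|=r,\ \eta\in\Sc,\ \#\eta<J\big\}.
\]
The first lemma requires only $m<J$. It combines the exchange of one particle, as in \cite{dln}, with Lieb's use of the triangle inequality \cite{lieb}.

\begin{lemm}\label{exch}
The function $f$ is concave and nondecreasing, and $0\le f\le n_-$. For $\eta\in\Sc$ one has $\#\eta\le\max(1,2n_-)$ and
\be\label{transfer}
|y|\,\Phi_{\eta\setminus y}(y)\le f(|y|)\qquad\text{for all }y\in\eta.
\ee
\end{lemm}

\begin{proof}
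Newton's theorem gives $f\le n_-$. If $\ell$ is affine, $\ell(|x|)/|x|$ is harmonic away from $0$. So if $\ell\le f$ at $r_1$ and $r_2$, the minimum principle for each $\Phi_\eta$ gives $\ell\le f$ on $[r_1,r_2]$. Hence $f$ is concave. Being nonnegative on $(0,\infty)$, it is nondecreasing.

If \eqref{transfer} fails, rotation invariance provides $\eta'\in\Sc$ with $\#\eta'<J$ and $\Phi_{\eta'}(y)<\Phi_{\eta\setminus y}(y)$. The inequality persists on small neighborhoods of $\eta$ and $\eta'$, which have positive probability. Take from the law of $\xi$ two parts of the same small mass in these neighborhoods, couple them, and move the point close to $y$ from the first configuration to the second. The density is unchanged and $\EE c$ decreases, which contradicts minimality.

Summing \eqref{transfer} over $\eta$, with $n=\#\eta$, we get
\[
\frac{n(n-1)}2\le\sum_{\{y,y'\}\subset\eta}\frac{|y|+|y'|}{|y-y'|}\le n\,n_-.
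\]
The first inequality is strict for $n\ge3$, since three nonzero vectors cannot have pairwise opposite directions. The bound on $n$ follows.
\end{proof}

From now on $J>2m+1$. Every $\eta\in\Sc$ then has fewer than $J$ points, so that $|x|\Phi_\eta(x)\ge f(|x|)$. The mean of $|x|\Phi_\eta(x)$ over $|x|=r$, and its expectation, are the concave functions
\[
f_\eta(r)=\sum_{y\in\eta}\min\Big(1,\frac r{|y|}\Big)\ge f(r),\qquad\bar f(r)=\EE f_\xi(r).
\]
We want to bound $f_\eta$ from above in terms of $f$. For $y$ with $|y|=r$, we call $t\ge2$ \emph{admissible} if $t^2\ge2rf'(r-r/t)$, where $f'$ is the right derivative. The next lemma uses the maximum principle to separate Coulomb charges, a classical idea (see for instance \cite{dahl}).

\begin{lemm}\label{local}
Let $y\in\eta\in\Sc$, $r=|y|$, let $t$ be admissible, and $\delta=r/t$. Then
\begin{enumerate}
\item[(a)] $r\,\Phi_{\eta\setminus y}(y)\ge f(r)-2t$;
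\item[(b)] $|y-y'|\ge\delta/3$ for all $y'\in\eta\setminus y$;
\item[(c)] $|x|\,\Phi_\eta(x)\le f(|x|)+16t$ whenever $|x-y|=\delta/8$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $v(x)=f(|x|)/|x|$ and $H(x)=\big(f(r)+f'(r)(|x|-r)\big)/|x|$. On $\overline B(y,\delta)$ the function $H$ is harmonic, $H(y)=v(y)$, and
\[
0\le H-v\le\frac{\delta f'(r-\delta)}{r/2}\le\frac1\delta .
\]
The function $g=\Phi_{\eta\setminus y}-H+2/\delta$ is superharmonic in this ball. On the boundary $\Phi_{\eta\setminus y}\ge v-1/\delta$, so $g\ge0$ there, and hence inside. This gives (a).

By \eqref{transfer}, $g(y)\le2/\delta$. If $y'\in\eta\setminus y$ lies in the ball, then $g$ dominates the Green function with pole $y'$. Thus $|y-y'|^{-1}-1/\delta\le2/\delta$, which is (b).

So $g$ is harmonic in $B(y,\delta/3)$, and Harnack's inequality gives $g\le4g(y)\le8/\delta$ for $|x-y|=\delta/8$. On that sphere $\Phi_\eta=g+H+6/\delta\le v+15/\delta$ and $|x|\le17r/16$, whence (c).
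\end{proof}

\begin{lemm}\label{domin}
Let $\eta\in\Sc$ and choose an admissible $t_y\ge t_0\ge2$ for each $y\in\eta$. Let $F$ be positive and concave on $(0,\infty)$, and assume that
\[
F(s)\ge f(s)+16t_y\qquad\text{whenever }y\in\eta\text{ and }\big|s-|y|\big|\le|y|/t_0 .
\]
Then $f_\eta\big((1-1/t_0)r\big)\le F(r)$ for all $r>0$.
\end{lemm}

\begin{proof}
Spread each charge $y$ uniformly over the sphere of center $y$ and radius $|y|/(8t_y)$. The resulting potential $\tilde\Phi\le\Phi_\eta$ is continuous, harmonic off these spheres, and vanishes at infinity. By Lemma \ref{local}(c), $|x|\tilde\Phi\le F(|x|)$ on the spheres. Now $F$ is an infimum of affine functions $A+Br$ with $A,B\ge0$. The maximum principle for $\tilde\Phi-A/|x|-B$ therefore gives $|x|\tilde\Phi\le F(|x|)$ everywhere. Average over $|x|=r$, noting that the charge $y$ has been spread within distance $(1+1/t_0)|y|$ of the origin.
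\end{proof}

As a first application, let $m\ge1$. Since $f'(r/2)\le2m/r$, the value $t=2\sqrt m$ is always admissible, and we may take $F=f+32\sqrt m$. By concavity $(1-1/t)f_\eta(r)\le f_\eta((1-1/t)r)$. Taking expectations gives $\bar f\le f+33\sqrt m$, and Lemma \ref{local}(a) yields
\be\label{rough}
|y|\,\Phi_{\eta\setminus y}(y)\ge\bar f(|y|)-37\sqrt m\qquad\text{for }y\in\eta\in\Sc.
\ee

\subsection{Decay of the density}

Here and in the next subsection we assume $m\ge m_0$, where $m_0$ is a universal constant taken as large as needed. Estimate \eqref{rough} implies that $\vr$ almost solves the Hartree equation, and this controls its tail from both sides. Let $w$ be the profile of $\vr$, and set
\be\label{hD}
h(r)=\int_r^\infty w^2,\qquad D(r)=m-\bar f(r)=\int_0^1h(r/s)\,ds.
\ee
The function $D$ is convex and decreases from $m$ to $0$.

\begin{lemm}\label{decay}
There are $\mu\in[0,1/4]$ and a universal $L$ such that, with $k(r)=\sqrt{\mu r^2+r}$,
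\begin{align}
-rh'(r)&\le4k(r)h(r)&&\text{for }r>0,\label{slow}\\
h\big((1+\tau)r\big)&\le8e^{-\kappa\tau k(r)}h(r)&&\text{for }r\ge L,\ 0\le\tau\le1.\label{fast}
\end{align}
\end{lemm}

\begin{proof}
The function $e_J(1,\cdot)$ is convex and nonincreasing, and $e_J(1,m)=\E_1(\xi)$. If $-\mu\le0$ is a subgradient at $m$, then $\xi$ minimizes $\E_1+\mu\,\EE\#$ among all states with at most $J$ points. Comparison with the empty state gives $\mu\le1/4$. Let $q(r)=\mu r+\lambda\bar f(r)-1$, which is nondecreasing.

We make two variations. First we add an independent point with small probability, so that $w$ becomes $w+t\varphi$ with $0\le\varphi\in C_c^\infty(0,\infty)$. This gives, in the sense of distributions,
\be\label{super}
w''\le qw/r.
\ee
In particular $w>0$ on $(0,\infty)$, by the strong maximum principle. Next we thin $\xi$ by $1-t\psi(|x|)$, where $\psi\ge0$ is bounded and $\psi'\in L^2$. The derivative of $\EE c$ at $t=0$ is $-2\EE\sum_{y\in\xi}\psi(|y|)\Phi_{\xi\setminus y}(y)$, so by \eqref{rough}
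\be\label{sub}
\int w'(\psi w)'+\int\psi\,\big(q-37\lambda\sqrt m\big)\frac{w^2}r\le0.
\ee
For $\psi=\min(r,s)$ the first integral equals $\int\psi w'^2+w(s)^2/2\ge0$. Let $s\to\infty$, and note that $\int\bar fw^2=\iint\min(1,|x|/|y|)\,d\vr\,d\vr\ge m^2/2$. We find $\lambda(m/2-37\sqrt m)\le1$, hence $\lambda m\le3$. With $\psi=\varphi/w$, \eqref{sub} now gives
\be\label{sub2}
w''\ge\big(q-111/\sqrt m\big)w/r.
\ee

Since $q\le\mu r+2$, \eqref{super} implies $w''\le a^2w$ on $[r,\infty)$, with $a=2k(r)/r$. On this half-line $e^{as}w(s)$ is then a positive concave function of $e^{2as}$, so it is nondecreasing. Thus $h(r)\ge w(r)^2/(2a)$, which is \eqref{slow}.

For \eqref{fast} we need a lower bound on $q$. A state of $j=\lfloor m/6\rfloor$ independent points of density $\vr_1$ has energy at most $-j/4+\lambda j^2/4\le-m/50$. Hence $U_0(\vr)\ge m/50$, and by \eqref{hardy} and \eqref{TU}
\[
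\frac m{100}\le\int_0^{100}\frac{w^2}r\le2\sqrt m\,\Big(\int_0^{100}w^2\Big)^{1/2}.
\]
So $w(r_1)\ge\kappa_1\sqrt m$ for some $r_1\le100$. Also $w(r)\le\sqrt{mr}$ for all $r$, by \eqref{TU}. Fix $L_1$ and $\kappa_2$ with
\[
(L_1/2-100)\,\kappa_1^2>16,\qquad\tfrac43\kappa_2L_1^{3/2}=\kappa_1/4.
\]
If $q(L_1)\le\kappa_2$, then $w-\frac43\kappa_2\sqrt m\,r^{3/2}$ is concave on $(0,L_1]$ by \eqref{super}. Comparison with its chord between $r_1$ and $L_1$ gives $w\ge\kappa_1\sqrt m/4$ on $[100,L_1/2]$, which contradicts $\int w^2=m$.

Therefore $q(r)\ge\kappa_2+\mu r/2$ for $r\ge L:=2L_1$, and \eqref{sub2} gives $w''\ge\kappa\,(k(r)/r)^2w$ there. In particular $w$ is convex, hence nonincreasing, on $[L,\infty)$. For $s\ge L$, integrating the differential inequality backwards from $(1+\tau)s$ gives
\[
w(s)\ge\cosh\big(\kappa\tau k(s)\big)\,w\big((1+\tau)s\big).
\]
Squaring and integrating over $s>r$ we obtain \eqref{fast}.
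\end{proof}

\begin{lemm}\label{doubling}
There are universal $K_1,K_2$ such that, with $R=K_1\log m$:
\begin{enumerate}
\item[(a)] $D(s)\le\frac98\big(D(r)+1\big)$ whenever $s\ge(1-4/R)r$;
\item[(b)] if $D(r_0)\le\sqrt m$, then $r_0\ge\kappa R$ and $D\big((1+K_2/R)r_0\big)\le D(r_0)/32$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $h(r)\ge1$, then either $r\le2L$ or $1\le8me^{-\kappa k(r/2)}$ by \eqref{fast}. In both cases $k(r)\le K\log m$. By \eqref{slow}, the function $r^{K\log m}\max(h(r),1)$ is thus nondecreasing. For $K_1$ large, (a) follows with $h$ in place of $D$, and then for $D$ by \eqref{hD}.

Since $k(s)\le k(r)\sqrt{s/r}$ for $s\le r$, integrating \eqref{slow} gives $h(r)\ge me^{-8k(r)}$. Hence $D(r_0)\ge h(2r_0)/2\ge\frac m2e^{-16k(r_0)}$. If $D(r_0)\le\sqrt m$ we get $k(r_0)\ge\kappa R$, and then $r_0\ge\kappa R\ge L$ because $k(r)\le r+1$. It remains to insert \eqref{fast}, with $\tau=K_2/R$ and $K_2$ large, into \eqref{hD}.
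\end{proof}

\subsection{Fluctuations of the number of electrons}

We now apply Lemma \ref{domin} a second time, with a barrier adapted to the tail of $\vr$.

\begin{lemm}\label{sharp}
There is a universal $K_3$ such that, for all $\eta\in\Sc$ and $r>0$,
\be\label{twosided}
f(r)\ge m-2D(r)-K_3R,\qquad f_\eta\big((1-1/R)r\big)\le m-\tfrac14D(r)+K_3R.
\ee
Every $y\ne0$ has an admissible $t_y\le KR+D\big((1-2/R)|y|\big)$.
\end{lemm}

\begin{proof}
Let $\Lambda=\sup_{r>0}\big(m-f(r)-2D(r)\big)$, which belongs to $[0,m]$. For $|y|=r$ set
\[
A_y=2D\big((1-2/R)r\big)+\Lambda,\qquad t_y=128R+A_y/256.
\]
By concavity of $f$ and $f\le m$,
\[
rf'(r-r/t_y)\le rf'(r-r/R)\le R\big(m-f(r-2r/R)\big)\le RA_y\le t_y^2/2,
\]
so $t_y$ is admissible. If $|s-r|\le r/R$, Lemma \ref{doubling}(a) gives $A_y\le\frac94(D(s)+1)+\Lambda$. Therefore $16t_y\le\frac14D(s)+\Lambda/16+2049R$. The function
\[
F=\frac{f+\bar f}2+\frac D4+\frac\Lambda{16}+2049R=\frac{f+m}2-\frac D4+\frac\Lambda{16}+2049R
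\]
is concave by the second expression. By the first one and $\bar f\ge f$, it satisfies the assumption of Lemma \ref{domin} with $t_0=R$. So $f_\eta((1-1/R)r)\le F(r)$ for all $\eta\in\Sc$. Taking expectations and using Lemma \ref{doubling}(a) again, we find $m-\frac98(D+1)\le F$, and hence
\[
m-f\le\tfrac74D+\Lambda/8+KR.
\]
Thus $\Lambda\le\Lambda/8+KR$, that is $\Lambda\le KR$. All the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fluct}]
Let $\nu\in\{\lfloor m\rfloor,\lceil m\rceil\}$ be a random integer of mean $m$, independent of $\xi$. The case $m=0$ is trivial. If $0<m<m_0$, the first claim follows from Lemma \ref{exch}. For the second we take $\nu$ independent points of law $\vr/m$: their density is $\vr$, and $\EE c\le K$ by Newton's theorem and \eqref{TU}.

Let $m\ge m_0$. Since $f\le f_\eta$, letting $r\to\infty$ in \eqref{twosided} gives $|\#\eta-m|\le K_3R$ for all $\eta\in\Sc$. This is the first claim.

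To construct $\xi'$ we move electrons from the large configurations to the small ones, inside a thin shell. Choose $r_0$ with $D(r_0)=64K_3R\le\sqrt m$, and set
\[
a=(1-1/R)r_0,\qquad\ell=(K_2+1)r_0/R,\qquad\Sigma=\{a<|x|<a+2\ell\}.
\]
By Lemma \ref{doubling}(b), $D(a+\ell)\le2K_3R$. For $\eta\in\Sc$, \eqref{twosided} then gives
\[
2f_\eta(a+\ell)-f_\eta(a)-f_\eta(a+2\ell)\ge2(m-5K_3R)-(m-15K_3R)-(m+K_3R)=4K_3R.
\]
A point of $\eta$ contributes at most $\ell/a$ to the left-hand side, and nothing if it is outside $\Sigma$. Hence
\be\label{many}
\#(\eta\cap\Sigma)\ge\kappa R^2.
\ee

For $y\in\eta\cap\Sigma$, Lemma \ref{doubling}(a) gives $D((1-2/R)|y|)\le KR$. By Lemmas \ref{sharp} and \ref{local},
\be\label{gain}
|y|\,\Phi_{\eta\setminus y}(y)\ge m-KR,
\ee
and the points of $\eta\cap\Sigma$ are at mutual distances at least $s_0=\kappa r_0/R$. The shell has thickness at most $Ks_0$. Comparing volumes, at most $K(s/s_0)^2$ of these points lie within distance $s\ge s_0$ of $y$. Summing over dyadic values $s\le Kr_0$,
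\be\label{shell}
\sum_{y'\in\eta\cap\Sigma,\ y'\ne y}\frac1{|y-y'|}\le\frac{KR^2}{r_0}.
\ee

When $\#\xi>\nu$, delete from $\xi$ a subset of $\xi\cap\Sigma$ with $\#\xi-\nu\le KR$ points, chosen uniformly; this is possible by \eqref{many}. The density $\sigma$ of the deleted points is radial, and
\[
\|\sigma\|=\EE(\#\xi-\nu)_+=\EE(\nu-\#\xi)_+\le KR,\qquad U_0(\sigma)\le KR/r_0.
\]
Given that one point is deleted, any other is deleted with probability at most $K/R$. By \eqref{shell}, the expected mutual repulsion of the deleted points is at most $KR^2/r_0$. Together with \eqref{gain}, this shows that the deletion lowers $\EE c$ by at least $mU_0(\sigma)-KR^2/r_0$.

When $\#\xi<\nu$, add $\nu-\#\xi$ independent points of law $\sigma/\|\sigma\|$, one after the other. Each of them finds at most $\nu-1\le m$ points already present. By Newton's theorem $\EE c$ increases by at most $mU_0(\sigma)$.

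The resulting state $\xi'$ has $\nu$ points and density $\vr$. Since $r_0\ge\kappa R$,
\[
\EE c(\xi')-\EE c(\xi)\le KR^2/r_0\le K\log m.\qedhere
\]
\end{proof}

\subsection{Coupling the atoms}

\begin{proof}[Proof of Theorem \ref{add}]
The inequality $G(\rho)\ge\sum_ig_b(Z_i,\alpha_i)$ is clear from \eqref{Gzero} and \eqref{eJ}.

Suppose that we are given states $\xi_i'$ with $\EE\#\xi_i'=m_i\le N\alpha_i$ and $\#\xi_i'\in\{\lfloor m_i\rfloor,\lceil m_i\rceil\}$. They can be coupled into a dissociated state by systematic sampling \cite{madow}. Indeed, let $u$ be uniform in $(0,1)$, $s_i=m_1+\dots+m_i$, and
\[
n_i=\lfloor s_i+u\rfloor-\lfloor s_{i-1}+u\rfloor.
\]
Then $n_i$ has the law of $\#\xi_i'$, and $\sum_in_i=\lfloor s_M+u\rfloor\le N$. We draw $\xi_i'$ from its conditional law given $\#\xi_i'=n_i$. Hence $NG(\rho)\le\sum_i\E_{Z_i}(\xi_i')$.

Now take $J=2N+2$ and rotation invariant minimizers $\xi_i$ for $e_J(Z_i,N\alpha_i)$, a quantity which is at most $Ng_b(Z_i,\alpha_i)$. Coupling the states $\xi_i'$ of Theorem \ref{fluct} gives the upper bound, since $\lambda=Nb$. Under \eqref{bulk}, the first claim of Theorem \ref{fluct} shows that the $\xi_i$ themselves, taken independent, form a dissociated state. So the difference vanishes.

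If all $\alpha_i\le2/N$, then for each $i$ either $n_-\le1$ or $\#\xi_i=2$ almost surely. By Lemma \ref{exch}, $\#\xi_i$ takes at most two consecutive values, and we can couple the $\xi_i$ directly. If $N\le3$ the same is true with $J=N$, because $n_-\ge2$ leaves only the values $2$ and $3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The special case $N=M$ with equal charges}\label{shydro}

Let $A$ be the symmetric $3M\times3M$ matrix with blocks
\[
A_{ii}=0,\qquad A_{ij}=\frac{I-3\,\omega_{ij}\otimes\omega_{ij}}{2|X_i-X_j|^3},\qquad\omega_{ij}=\frac{X_i-X_j}{|X_i-X_j|},
\]
and let
\[
\beta=\min\big\{\tr(AS)\ :\ S\text{ positive semidefinite},\ S_{ii}=I\text{ for all }i\big\}.
\]
The choice $S=I-tA$ with $t>0$ small shows that $\beta<0$. For $M=2$ the block $S_{12}$ is an arbitrary contraction, so $\beta=-4|X_1-X_2|^{-3}$.

\begin{theo}\label{third}
If $N=M$ and $Z_i=Z$ for all $i$, then
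\be\label{exp3}
N\inf G_\eps=-\frac{NZ^2}4+\eps\sum_{i<j}\frac{\lambda-2Z}{|X_i-X_j|}+\frac{4\lambda\beta}{Z^2}\,\eps^3+O(\eps^4).
\ee
\end{theo}

For $H_2$ one has $Z=\lambda=1$. With $r=|X_1-X_2|/\eps$ and the nuclear repulsion included, the energy is $-\frac12-16\,r^{-3}+O(r^{-4})$.

\begin{proof}
Constants may now depend on all the data except $\eps$. Put $a_i=X_i/\eps$ and
\[
\mathcal V(\eta)=\lambda c(\eta)-\sum_{x\in\eta}\sum_i\frac Z{|x-a_i|}.
\]
By \eqref{Gstate}, $N\inf G_\eps$ is the infimum of $T(\vr_\eta)+\EE\mathcal V(\eta)$ over the states with $N$ points. Let $W_0$ be the coefficient of $\eps$ in \eqref{exp3}, and let $0<\delta\le d/8$. If $\eta$ consists of the points $a_i+y_i$ with $|y_i|<\delta/\eps$, Taylor's formula gives
\be\label{multipole}
\mathcal V(\eta)=\eps W_0+\sum_i\Big(H_i(y_i)-\frac Z{|y_i|}\Big)+\lambda\eps^3\,y\cdot Ay+O\Big(\eps^4\sum_i|y_i|^3\Big),
\ee
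where $y=(y_1,\dots,y_M)$ and
\[
H_i(z)=(\lambda-Z)\sum_{j\ne i}\Big(\frac1{|a_i-a_j+z|}-\frac1{|a_i-a_j|}\Big).
\]
In $B_{\delta/\eps}$ the function $H_i$ is harmonic and $|H_i(z)|\le K\eps^2|z|$. In particular its spherical means vanish.

\emph{Upper bound.} Let $S$ be optimal for $\beta$, and let $g$ be a centered Gaussian vector of covariance $S$. Let $\tau$ be an independent Gamma variable of shape $2$ and mean $4/Z^2$, and set $y=\sqrt\tau\,g$. The characteristic function of $y_i$ is $(1+|p|^2/Z^2)^{-2}$, so $y_i$ has density $\vr_Z$. Moreover $\EE\,y\cdot Ay=4\beta/Z^2$.

Thin each $y_i$ by $\chi_{\delta/(2\eps)}$ and place the points that are kept at $a_i+y_i$. Replace the deleted ones by independent points of density $\vr_1$, whose potential is bounded. The probability of a deletion is $O(e^{-\kappa/\eps})$. So is the resulting error in the energy, by \eqref{ims}, the subadditivity of $T$ and the Cauchy--Schwarz inequality. Taking the expectation of \eqref{multipole} gives the upper bound in \eqref{exp3}.

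\emph{Lower bound.} Since $S=I$ is strictly feasible, semidefinite duality \cite{vb} provides symmetric $3\times3$ matrices $P_i$ with
\[
y\cdot Ay\ge\sum_iy_i\cdot P_iy_i\quad\text{for all }y,\qquad\sum_i\tr P_i=\beta.
\]
Let $K'$ be the constant of the remainder in \eqref{multipole}, and for $|z|<\delta/\eps$ set
\[
p_i(z)=H_i(z)+\lambda\eps^3\big(z\cdot P_iz-4Z^{-2}\tr P_i\big)-K'\eps^4|z|^3.
\]
Then $|p_i|\le K\eps$, with $K$ independent of $\delta$. Define $V(a_i+z)=-Z/|z|+p_i(z)$ for $|z|<\delta/\eps$, and $V=-K''\eps$ outside these $M$ balls. For suitable $\delta$ and $K''$, every configuration of $N$ points satisfies
\be\label{onebody}
\mathcal V(\eta)\ge\eps W_0+\frac{4\lambda\beta}{Z^2}\eps^3+\sum_{x\in\eta}V(x).
\ee
Indeed, if each ball contains one point, this follows from \eqref{multipole}. If all points are in the balls and two of them share a ball, their repulsion is at least $\lambda\eps/(2\delta)$. For $\delta$ small it exceeds all the error terms, which are bounded by $K\eps$. Fix such a $\delta$. If some point lies outside the balls, the error terms are bounded by $K\eps/\delta$, and it suffices to take $K''$ large.

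By \eqref{onebody}, it remains to prove that $-\Delta+V\ge-Z^2/4-K\eps^4$. We localize by \eqref{ims} with $s=\delta/(2\eps)$. On the support of $\theta_0$ the potential, including the localization error, is at least $-K\eps\ge-Z^2/4$. The $i$-th piece sees the operator $-\Delta-Z/|z|+\tilde p$, where
\[
\tilde p=p_i1_{\{|z|<2s\}}-3s^{-2}1_{\{|z|>s\}}.
\]
Let $u_0=\sqrt{\vr_Z}$. Using the exponential decay of $u_0$, the vanishing of the spherical means of $H_i$, and $\int z\otimes z\,d\vr_Z=4Z^{-2}I$, we have
\[
\|\tilde p\|_\infty\le K\eps,\qquad\|\tilde pu_0\|_2\le K\eps^2,\qquad|\langle u_0,\tilde pu_0\rangle|\le K\eps^4.
\]
Write $u=tu_0+u^\perp$ with $u^\perp$ orthogonal to $u_0$, and let $\gamma>0$ be the spectral gap of $-\Delta-Z/|z|$. For small $\eps$,
\[
\begin{split}
\Big\langle u,\Big(-\Delta-\frac Z{|z|}+\tilde p+\frac{Z^2}4\Big)u\Big\rangle&\ge-K\eps^4t^2-K\eps^2|t|\,\|u^\perp\|_2+(\gamma-K\eps)\|u^\perp\|_2^2\\
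&\ge-K\eps^4\|u\|_2^2 .
\end{split}
\]
This completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Perspectives and open questions}

For $N\ge4$, Theorem \ref{add} falls short of the full conjecture of \cite{bbcd1}. When \eqref{bulk} fails, as it does at the minimizers of a neutral molecule, the theorem in general only bounds the defect in \eqref{additive}. By its proof, the defect would always vanish if \eqref{eJ} had a minimizer whose number of points takes at most two consecutive values. This is an analogue of the convexity of the atomic energy in the number of electrons. For general densities the property is false \cite{dln}, so a proof would have to use the specific form of the atom.

It would also be interesting to extend Theorem \ref{third} to atoms with several electrons. This seems to require a quantitative lower bound on the cost of moving one electron from an atom to another.

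\end{document}
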